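# Exact minimax posterior contraction for $k$-monotone densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ghosal showed that Dirichlet process and finite mixture posteriors for a $k$-monotone density on $(0,1)$ contract at the Hellinger rate $(n/\log n)^{-k/(2k+1)}$, provided the density is bounded away from zero and has a bounded $(k-1)$th derivative. We remove the logarithm and both assumptions. A single mixture prior, independent of $n$ and $k$, attains the minimax rate $n^{-k/(2k+1)}$ for every $k$. It does so uniformly over the $k$-monotone densities with $xg(x)\le B\log^{-s}(e/x)$, whenever $s>2k+1$. For $s\le 2k+1$, no estimator attains this rate. We also show that the prior has to change: the Dirichlet process posterior loses exactly the logarithmic factor above.

## 1. Results

### 1.1 Setting

A function $u$ on $(0,1)$ is *$k$-monotone* if $(-1)^lu^{(l)}\ge0$ as a distribution for $0\le l\le k$. Equivalently [1, Lemma 2.1],

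$$u(x)=\sum_{l=0}^{k-1}\alpha_l(1-x)^l+\int_{(0,1)}(\theta-x)_+^{k-1}\,\nu_u(d\theta),\qquad \alpha_l\ge0,\quad \nu_u=\frac{(-1)^ku^{(k)}}{(k-1)!}\ge 0. \tag{1}$$

Let $\mathcal D_k$ be the set of $k$-monotone probability densities. Then $\mathcal D_{k+1}\subset\mathcal D_k$, and every $g\in\mathcal D_1$ satisfies $g(x)\le 1/x$. With $\psi_k(x,\theta)=k\theta^{-k}(\theta-x)_+^{k-1}$, the members of $\mathcal D_k$ are the mixtures

$$g=\sum_{l=0}^{k-1}\beta_l\psi_{l+1}(\cdot,1)+\beta_k\int\psi_k(\cdot,\theta)\,Q(d\theta), \tag{2}$$

where $\beta$ is a probability vector and $Q$ is a probability measure on $(0,1)$.

We observe $X=(X_1,\dots,X_n)$, i.i.d. with density $g_0$. Write $h^2(u,v)=\int(\sqrt u-\sqrt v)^2$. For a prior $\Pi$, define

$$R_n(g_0)=E_{g_0}\int h^2(g,g_0)\,\Pi(dg\mid X).$$

A bound $R_n(g_0)\le C\epsilon_n^2$ implies posterior contraction at rate $\epsilon_n$. By convexity, it also bounds the risk of the posterior mean.

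### 1.2 Previous results

Wang and Ghosal [1, Theorems 3.1, 3.2 and 4.1] give $Q$ a Dirichlet process or finite mixture prior. They obtain the rate $(n/\log n)^{-k/(2k+1)}$, also adaptively in $k$, assuming $g_0(1-)>0$ and $|g_0^{(k-1)}(0+)|<\infty$. For $k=1$ and bounded $g_0$, this rate is due to Salomond [2]. To my knowledge, these are the best rates known for mixture priors.

Rates without a logarithm are known for other procedures. Gao and Wellner [3] obtain $n^{-k/(2k+1)}$ for the maximum likelihood estimator when $k$ is known and $g_0$ is bounded with compact support. On bounded classes, their entropy bound can also be used with the abstract priors on finite nets of [4]. For $k=1$, Chakraborty and Ghosal [5] obtain $n^{-1/3}$ by projecting a histogram posterior onto the monotone functions.

### 1.3 New results

Put $\ell(x)=\log(e/x)$ and

$$\mathcal D_k(s,B)=\{g\in\mathcal D_k:\ xg(x)\le B\,\ell(x)^{-s}\text{ for all }x\}.$$

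These densities may vanish on an interval and may be unbounded. If $g\in\mathcal D_k$ lies in some $L^p$ with $p>1$, then for every $s$ it belongs to $\mathcal D_k(s,B)$ for some $B$.

**The geometric mixture prior.** Use (2) with a random order $K$ in place of $k$.

- The law of $K$ is arbitrary, subject to $\Pi(K=k)>0$ for all $k\ge1$. Given $K$, the vector $\beta$ is Dirichlet with positive parameters.
- Independently, $Q=\sum_{j\le J}w_j\delta_{\theta_j}$, where $J$ is geometric on $\{1,2,\dots\}$. Given $J$, we draw $w\sim\mathrm{Dir}(\omega,\dots,\omega)$ with $0<\omega\le1$, and independently draw the $\theta_j$ i.i.d. from $H$.
- For some $\rho\in(0,1]$, the density of $H$ satisfies

$$c\,e^{-C\ell(\theta)^\rho}\le\theta\,p_H(\theta)\le C\,\ell(\theta)^{-2}. \tag{3}$$

Nothing here depends on $n$. The uniform distribution satisfies (3) with $\rho=1$. The distribution $H_*$ with density $1/(\theta\,\ell(\theta)^2)$ satisfies (3) for every $\rho$.

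**Theorem 1 (exact adaptive rate).** For the geometric mixture prior, every $k\ge1$, every $s>(1+\rho)(2k+1)$ and every $B$,

$$\sup_{g_0\in\mathcal D_k(s,B)}R_n(g_0)\le C\,n^{-2k/(2k+1)}.$$

Here $C$ depends only on $k,s,B$ and the prior. If $H=H_*$, the bound holds for every $s>2k+1$.

The order $k$ need not be maximal. For instance, every bounded completely monotone density is estimated at rate $n^{-1/2+o(1)}$.

Next consider the priors of [1]. The order $k$ is fixed, $\beta$ is Dirichlet, and $H((a,b))\ge c(b-a)^t$ for all intervals and some $c,t>0$. Independently of $\beta$, the measure $Q$ is one of the following.

- **(DP)** A Dirichlet process with base measure $aH$, where $a>0$.
- **(FM)** A finite mixture with atoms i.i.d. from $H$ and Dirichlet weights whose parameters lie in a fixed compact subset of $(0,\infty)$. Either $\Pi(J=j)=(n^b-1)n^{-bj}$ with $b>0$, or $J$ is zero-truncated Poisson.

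**Theorem 2 (these priors lose the logarithm).** Use (DP) or (FM). Let $s>4k+2$ and $\tilde\epsilon_n=(n/\log n)^{-k/(2k+1)}$.

(a) For $n\geq 2$, $\sup_{g_0\in\mathcal D_k(s,B)}R_n(g_0)\le C\tilde\epsilon_n^2$.

(b) Suppose $g_0\in\mathcal D_k(s,B)$ and $\nu_{g_0}$ has a nonzero absolutely continuous part. Then for every $\delta>0$,

$$\limsup_{n\to\infty}E_{g_0}\Pi\big(\|g-g_0\|_1\le\delta\tilde\epsilon_n\mid X\big)\le C(g_0)\,\delta^{1/k}.$$

If $g_0\notin\mathcal D_{k+1}$, this also holds with a random order satisfying $\Pi(K=k)\ge n^{-C}$.

Part (a) removes the positivity and derivative assumptions of [1] for the same priors. Since $\|g-g_0\|_1\le2h(g,g_0)$, part (b) shows that their rate is exact, even at a single smooth density such as $g_0(x)\propto e^{-x}$.

**Theorem 3 (Theorem 1 is sharp).** For $s>1$ and $B\ge B_0(k,s)$,

$$\inf_{\hat g}\sup_{g_0\in\mathcal D_k(s,B)}E_{g_0}h^2(\hat g,g_0)\ge c\,n^{-2k/(2k+1)}\sum_{1\le j\le n^{1/s}}j^{-s/(2k+1)}.$$

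The sum diverges exactly when $s\le2k+1$. So the prior with $H=H_*$ attains $n^{-k/(2k+1)}$ for precisely those $s$ for which some estimator does.

The main step is Section 4. It shows that a random spline with positive weights approximates $g_0$ at a bounded cost in log-probability per knot. Local moment matching is a familiar tool for mixtures [6], but it usually costs $\log n$ per atom. We avoid this cost by choosing cells according to the distance of their moment vectors from the boundary of the moment cone.

## 2. Preliminaries

Until Section 7, fix $k$, $s>2k+1$, $B$ and $g_0\in\mathcal D_k(s,B)$. Constants $c,C$ may change from line to line and are uniform in $g_0$ unless stated otherwise. Since $h^2\le2$, we may assume that $n$ is large.

"Polynomial" means a polynomial of degree less than $k$. We write $u[A]=\int_Au$, and $\|\cdot\|_A$ is the supremum norm on $A$. Put

$$N=n^{1/(2k+1)},\qquad L=n^{1/s}.$$

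Then $\log n\le CL$ and $L\log n\le CN$.

### 2.1 A change of measure

Let

$$\mathcal K_n=-E_{g_0}\log\int\prod_{i\le n}\frac{g}{g_0}(X_i)\,\Pi(dg).$$

This is the Kullback–Leibler divergence between two laws of $(X,g)$. Under the first, $X\sim g_0^{\otimes n}$ and $g$ is drawn from the posterior. Under the second, $g\sim\Pi$ and $X\sim g^{\otimes n}$. Write $\mathbb E$ for expectation under the first law. The Donsker–Varadhan inequality gives

$$\mathbb EZ(X,g)\le\mathcal K_n+\log\int E_g\,e^{Z(X,g)}\,\Pi(dg). \tag{4}$$

This way of studying posteriors follows Barron [7] and Zhang [8].

### 2.2 A smooth majorant

Let $\varphi$ be a smooth probability density supported in $(1-1/n,1)$, with $\|\varphi^{(l)}\|_1\le Cn^l$ for $l\le k$. Define

$$\tilde g(x)=\int g_0(tx)\varphi(t)\,dt,\qquad f(x)=\tilde g(x)+\frac1{nx},\qquad \nu=\nu_f.$$

The function $f$ is smooth and $k$-monotone, and $f\ge\tilde g\ge g_0$. Its coefficients $\alpha_l$ in (1) are at least $1/n$. The identity $x^l\tilde g^{(l)}(x)=(-1)^l\int g_0(tx)(t^l\varphi(t))^{(l)}dt$ gives

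$$n^{-1}x^{-l-1}\le(-1)^lf^{(l)}(x)\le Cn^lx^{-l-1}\qquad(0\le l\le k). \tag{5}$$

Since $1/n=L^{-s}$, we also have

$$xf(x)\le C\ell(x)^{-s}\qquad(x\ge e^{-L}/4). \tag{6}$$

**Lemma 4.** There are $x_0\in[e^{-L}/2,e^{-L}]$ and a partition $\mathcal R$ of $(0,1]$ into at most $CL\log n$ intervals. It consists of $(0,x_0]$, at most $CL$ *stubs* $A$ with $f[A]\le C/n$, and a family $\mathcal W$. For $W\in\mathcal W$, let $W'$ be its left neighbour in $\mathcal R$. The following hold.

1. We have $|W|/2\le|W'|\le|W|$. On $W\cup W'$, the variable $x$ varies by at most a factor $2$, and $\lambda_W\le f\le2\lambda_W$ for some $\lambda_W$.
2. The numbers $p_W=\lambda_W|W|$ satisfy $p_W\le C\ell(x)^{-s}$ for $x\in W$, and $\sum_Wp_W^q\le C_q$ for every $q>1/s$. In particular, $m_W=(np_W)^{1/(2k+1)}$ satisfies $\sum_Wm_W\le CN$.
3. Every $k$-monotone $u$ satisfies $\nu_u(W)|W|^k\le C\,u[W']$. In particular, $\nu(W)|W|^{k-1}\le C\lambda_W$.

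*Proof.* Moving left from $1$, cut each time $f(x)/x$ doubles. Let $x_0$ be the first cut at or below $e^{-L}$. On each resulting block $(a,b]$, both $x$ and $f$ vary by at most a factor $2$. By (5), there are at most $CL$ blocks.

Cut each block at the points $a+2^{-i}(b-a)$ for $1\le i\le\lceil\log_2n\rceil$. The leftmost piece is a stub. The other pieces belong to $\mathcal W$, with $\lambda_W=f(b)$. This gives item 1. Inequality (6) gives the bounds on stubs and on $p_W$.

A block contributes at most $C_q(bf(b))^q$ to $\sum p_W^q$. Among blocks with $b\in(e^{-j},e^{1-j}]$, the numbers $bf(b)\asymp e^{-2j}f(b)/b$ are comparable to a geometric progression of ratio $2$. They are all at most $Cj^{-s}$. Hence $\sum p_W^q\le C_q\sum_jj^{-sq}$, which proves item 2.

If $w$ is the left endpoint of $W$, then (1) gives $u(x)\ge\nu_u(W)(w-x)^{k-1}$ on $W'$. Integrating over $W'$ proves item 3. ∎

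The tail condition and the inequality $\int_0^x\tilde g\le(1+2/n)\int_0^xg_0$ give

$$\int_{x_0}^1(f-g_0)\le \frac{CL}n,\qquad \int_0^{x_0}g_0\,\ell^{\,\rho}\le \frac{CL^{1+\rho}}n\quad(0\le\rho\le1). \tag{7}$$

## 3. The risk is controlled by $\mathcal K_n$

**Proposition 5.** Let $\Pi$ be the geometric mixture prior, or any prior on $\mathcal D_k$. Then $R_n(g_0)\le C(N+\mathcal K_n)/n$. In the second case, $C$ does not depend on $\Pi$.

Call an interval *dyadic* if it arises from a member of $\mathcal R$ by repeated bisection. Call a partition *admissible* if it arises from $\mathcal R$ by finitely many bisections. There are at most $4^d$ admissible partitions with $d$ intervals, because the bisection forest can be encoded with one bit per node. Put

$$h_{\mathcal P}^2(u,v)=\sum_{D\in\mathcal P}\big(\sqrt{u[D]}-\sqrt{v[D]}\big)^2.$$

This quantity increases under refinement and is at most $h^2(u,v)$.

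**Lemma 6.** For $\Pi$ as in Proposition 5, there are admissible partitions $\mathcal P_g$ such that

$$h^2(g,g_0)\le C\big(h^2_{\mathcal P_g}(g,g_0)+N/n\big),\qquad\int e^{c|\mathcal P_g|}\,\Pi(dg)\le e^{CN}. \tag{8}$$

*Proof.* We construct a partition for each $g$. A measurable choice is then obtained by listing the admissible partitions in order of size and taking the first that satisfies the first inequality.

Let $\bar f=f1_{(x_0,1]}$. By (7), $h^2(\bar f,g_0)\le CL/n$, so we may replace $g_0$ by $\bar f$. For $A\in\mathcal R\setminus\mathcal W$,

$$\int_A\big(\sqrt g-\sqrt{\bar f}\big)^2\le g[A]+\bar f[A]\le2\big(\sqrt{g[A]}-\sqrt{\bar f[A]}\big)^2+3\bar f[A].$$

These intervals contribute at most $2h_{\mathcal R}^2(g,\bar f)+CL/n$. It remains to treat $W\in\mathcal W$. Write $\lambda=\lambda_W$.

*Step 1: one interval detects a polynomial.* Suppose $\|g-f-p\|_A\le\varepsilon$ for an interval $A\subset W$ and a polynomial $p$. We claim that some dyadic $D\subset A$ with $|D|\ge c|A|$ satisfies

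$$\int_A(\sqrt g-\sqrt f)^2\le C\big(\sqrt{g[D]}-\sqrt{f[D]}\big)^2+C|A|\varepsilon^2/\lambda. \tag{9}$$

Since $\|p'\|_A\le C\|p\|_A/|A|$, we can choose such a $D$ on which $p$ has constant sign and $|p|\ge\|p\|_A/2$. With $\mu=|g[D]-f[D]|/|D|$, it follows that $\|g-f\|_A\le2\mu+3\varepsilon$.

Let $\Phi(t)=t^2/(\lambda+t)$. For $y\in[\lambda,2\lambda]$ and $z\ge0$, we have $(\sqrt z-\sqrt y)^2\asymp\Phi(|z-y|)$. The function $\Phi$ is increasing and $\Phi(2t)\le4\Phi(t)$. So the left side of (9) is at most $C|A|(\Phi(\mu)+\varepsilon^2/\lambda)$. Finally, $|D|\Phi(\mu)\asymp(\sqrt{g[D]}-\sqrt{f[D]})^2$. This proves (9).

*Step 2: adaptive bisection,* following Birman and Solomyak [9]. Let $\sigma$ be a measure with $\sigma(W)|W|^{k-1}\le C\lambda$. Starting from $W$, bisect an interval $A$ whenever $\sigma(A)^2|A|^{2k-1}>\lambda/n$. At depth $j$, the number of bisections is at most

$$\min\{2^j,\ Cm_W^{k+1/2}2^{-j(k-1/2)}\}.$$

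Summing over $j$ shows that there are at most $1+Cm_W$ leaves. On each leaf $A$, the number $\varepsilon_A=\sigma(A)|A|^{k-1}$ satisfies $|A|\varepsilon_A^2/\lambda\le1/n$. By (1), any $k$-monotone $u$ is within $\nu_u(A)|A|^{k-1}$ of a polynomial on $A$.

*Step 3: the case $g\in\mathcal D_k$.* If $g[W']>4f[W']$, monotonicity gives

$$\int_W(\sqrt g-\sqrt f)^2\le2g[W']+2f[W']\le12\big(\sqrt{g[W']}-\sqrt{f[W']}\big)^2.$$

The map $W\mapsto W'$ is injective, so these $W$ contribute at most $12h^2_{\mathcal R}(g,\bar f)$.

For every other $W$, Lemma 4(3) lets us apply Step 2 with $\sigma=\nu+\nu_g$. Apply (9) on each leaf. Isolating the interval $D$ takes at most $C$ further bisections per leaf. We obtain the first inequality in (8) with $|\mathcal P_g|\le CN$.

*Step 4: the geometric mixture prior with $K<k$.* Condition on $J$ and apply Step 2 with $\sigma=\nu$. Then refine each $W$ until all its leaves $A$ satisfy $H_*(W)|A|/|W|\le1/(N+J)$. This takes at most $2(N+J)$ further bisections in total. The resulting leaves are deterministic given $J$, and by (3),

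$$|A|\sup_Ap_H\le C/(N+J).$$

Cut the leaves at $\theta_1,\dots,\theta_J$. On each fragment $A'$ of a leaf $A$, the density $g$ is a polynomial. So (9) applies on $A'$, with the $\varepsilon$ inherited from Step 2. The error terms sum to at most $CN/n$. Isolating all the intervals $D$ gives the first inequality in (8), with

$$|\mathcal P_g|\le C(N+J)+S,\qquad S=\sum_{A'}\log_2\frac{|A|}{|A'|}.$$

Insert the atoms one at a time. If $\theta_j$ falls in a leaf $A$, let $V_j|A|$ be its distance to the nearest endpoint of the fragment that currently contains it. Otherwise put $V_j=1$. Inserting $\theta_j$ increases $S$ by at most $\log_2(2/V_j)$.

There are never more than $C(N+J)$ fragments, so $\Pi(V_j\le t\mid J,\theta_1,\dots,\theta_{j-1})\le Ct$. Thus $V_j^{-1/2}$ has bounded conditional expectation, and $E(2^{S/2}\mid J)\le C^J$. By Jensen's inequality, for all small $c$,

$$E(e^{c|\mathcal P_g|}\mid J,K)\le e^{cC(N+J)},$$

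with $C$ independent of $c$. Since $J$ is geometric, a small enough $c$ gives (8). ∎

*Proof of Proposition 5.* If $Y$ is Poisson with mean $\mu$, Chernoff's bound gives $P((\sqrt Y-\sqrt\mu)^2\ge t)\le2e^{-t}$. Hence $Ee^{(\sqrt Y-\sqrt\mu)^2/2}\le3$. Multinomial counts are independent Poisson counts conditioned on an event of probability at least $1/(e\sqrt n)$. So the empirical measure $\mathbb P_n$ satisfies

$$E_g\exp\big(\tfrac n2h^2_{\mathcal P}(\mathbb P_n,g)\big)\le e\sqrt n\;3^{|\mathcal P|}.$$

Define

$$T=\sup_{\mathcal P\text{ admissible}}\big\{\tfrac n2h_{\mathcal P}^2(\mathbb P_n,g_0)-4|\mathcal P|\big\},\qquad Y_g=\tfrac n2h^2_{\mathcal P_g}(\mathbb P_n,g)-2|\mathcal P_g|.$$

Then $E_{g_0}e^T\le e\sqrt n\sum_{d\ge1}(12e^{-4})^d$, so $\mathbb ET\le C\log n$. By (4) and (8),

$$\mathbb EY_g\le\mathcal K_n+C\log n,\qquad \mathbb E|\mathcal P_g|\le C(\mathcal K_n+N).$$

The triangle inequality gives $nh^2_{\mathcal P_g}(g,g_0)\le4Y_g+4T+24|\mathcal P_g|$. Now apply the first inequality in (8). ∎

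## 4. Prior mass without a logarithm

In this section and the next, $s>(1+\rho)(2k+1)$ and $H$ satisfies (3). Consequently $L^{1+\rho}\log^2n\le CN$.

### 4.1 A local lemma

For a compact interval $I\subset(0,1]$, define its *margin*

$$\Delta(I)=|I|^{k-1}\min\Big\{\int_Ip\,d\nu:\ p\text{ a polynomial},\ p\ge0\text{ on }I,\ \|p\|_I=1\Big\}.$$

The margin is continuous in the endpoints of $I=[a,b]$, and

$$c|I|^k\min_I\frac{d\nu}{d\theta}\le\Delta(I)\le\min\{|I|^{k-1}\nu(I),\ f(a)-f(b)\}. \tag{10}$$

The lower bound follows from equivalence of norms on polynomials. For the upper bounds, take $p=1$ and $p=((\theta-a)/|I|)^{k-1}$, and use (1).

For a positive measure $\tau$ on $I$, define the polynomial

$$P_\tau(x)=\int_I(\theta-x)^{k-1}(\tau-\nu)(d\theta).$$

The margin controls both the approximation error on $I$ and the size of the errors that atoms in $I$ can correct.

**Lemma 7.** There are $c_0\in(0,1]$ and $C_0$, depending only on $k$, with the following properties.

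(a) For every polynomial $r$ with $\|r\|_I\le c_0\Delta(I)$, there is $\tau\ge0$ with at most $k$ atoms such that $P_\tau=r$ and $\tau(I)\le2\nu(I)$.

(b) If $\tau\ge0$ and $\|P_\tau\|_I\le2c_0\Delta(I)$, then for all $x\in I$,

$$\Big|\int_I(\theta-x)_+^{k-1}(\tau-\nu)(d\theta)\Big|\le C_0\Delta(I).$$

*Proof.* Rescale to $I=[0,1]$, multiplying measures by $|I|^{k-1}$, and write $\Delta=\Delta(I)$. The functions $(\cdot-x)^{k-1}$, $x\in I$, span the polynomials. Hence $r(x)=F((\cdot-x)^{k-1})$ defines a linear bijection between polynomials $r$ and linear functionals $F$ on polynomials. Choose $c_0\le1$ such that always $|F(p)|\le c_0^{-1}\|p\|_I\|r\|_I$.

(a) Let $F$ correspond to $r$. By the definition of $\Delta$, the functional $p\mapsto\int p\,d\nu+F(p)$ is nonnegative on polynomials that are nonnegative on $I$. By separation, it lies in the closed convex cone generated by point evaluations. These evaluations form a compact subset of a hyperplane missing the origin, so their convex cone is already closed. Carathéodory's theorem then gives a representing measure with at most $k$ atoms. Its mass is at most $\nu(I)+\Delta\le2\nu(I)$.

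(b) Let $p(\theta)=A\prod_j(\theta-\zeta_j)$ attain the minimum defining $\Delta$. Let $y_j$ be the point of $I$ nearest to $\zeta_j\in\mathbb C$. Considering $|\zeta_j|\le2$ and $|\zeta_j|>2$ separately, we get

$$|\theta-\zeta_j|\ge\tfrac13(1+|\zeta_j|)\,|\theta-y_j|\qquad(\theta\in I).$$

Also $1=\|p\|_I\le|A|\prod_j(1+|\zeta_j|)$. After adding nodes $y_j=0$ if $\deg p<k-1$, this gives

$$\prod_{j=1}^{k-1}|\theta-y_j|\le3^{k-1}p(\theta)\qquad(\theta\in I).$$

Let $q$ be the Hermite interpolant of $\kappa(\theta)=(\theta-x)_+^{k-1}$ at these $k-1$ nodes, with $q=0$ if $k=1$. For $k\ge2$, the derivative $\kappa^{(k-2)}$ is Lipschitz with constant $(k-1)!$. The interpolation remainder therefore satisfies $|\kappa-q|\le\prod_j|\theta-y_j|$, which also holds for $k=1$. In particular $\|q\|_I\le2$.

The hypothesis gives $|\int q\,d(\tau-\nu)|\le4\Delta$ and $\int p\,d\tau\le3\Delta$. Hence

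$$\Big|\int\kappa\,d(\tau-\nu)\Big|\le4\Delta+3^{k-1}\int p\,d(\tau+\nu)\le(4+4\cdot3^{k-1})\Delta.\qquad∎$$

### 4.2 The cells

Put $\eta=1/(2C_0+2)$ and $t_0=1$. Given $t_{i-1}$, let $t_i$ be the largest $t<t_{i-1}$ at which one of the following holds:

$$\text{(I)}\quad \Delta([t,t_{i-1}])^2\,(t_{i-1}-t)=\frac{f(t_{i-1})}n,\qquad\quad\text{(II)}\quad \frac{f(t)}t=(1+\eta)\frac{f(t_{i-1})}{t_{i-1}}.$$

Write $I_i=[t_i,t_{i-1}]$, $d_i=|I_i|$, $\nu_i=\nu(I_i)$ and $\Delta_i=\Delta(I_i)$. By continuity and (10), every cell satisfies

$$\Delta_i^2d_i\le f(t_{i-1})/n,\qquad\Delta_i\le\eta f(t_{i-1}),\qquad t_{i-1}\le2t_i. \tag{11}$$

A cell of type (I) therefore has $f[I_i]\ge d_if(t_{i-1})\ge1/n$, so $d_i/t_i\ge c/n$. A cell of type (II) has $d_i/t_i\ge c/n^2$, because $|f'(x)|/f(x)\le Cn^2/x$ by (5). So there is a first index $m$ with $t_m\le x_0$, and we stop there. Note that $t_m\ge e^{-L}/4$ and $m\ge L$.

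Define

$$\hat d_i=Nd_i/t_i,\qquad\hat\nu_i=N\nu_it_i^k,\qquad\hat\Delta_i=N^k\Delta_it_i,$$

and $\Lambda_i=|\log\hat d_i|+|\log\hat\nu_i|+|\log\hat\Delta_i|$.

**Lemma 8.** Every cell has $\Lambda_i\le C\log n$, and

$$\sum_{i\le m}\big(1+\Lambda_i+\ell(t_i)^\rho\big)\le CN.$$

*Proof.* The first assertion follows from $c/n^2\le d_i/t_i\le1$, (5) and (10).

Call a cell *regular* if it has type (I) and lies in some $W\in\mathcal W$. There are at most $CL$ cells of type (II). At most $CL\log n$ cells contain an endpoint of $\mathcal R$. Each stub contains at most $C$ cells of type (I). So the irregular cells contribute at most $CL\log n\,(\log n+L^\rho)\le CN$.

Fix $W$ and write $\lambda=\lambda_W$. For the regular cells in $W$, put

$$a_i=m_W\nu_i|W|^{k-1}/\lambda,\qquad b_i=m_Wd_i/|W|.$$

Lemma 4(3) gives $\sum(a_i+b_i)\le Cm_W$. By (10) and (I),

$$a_i^2b_i^{2k-1}=n\nu_i^2d_i^{2k-1}/\lambda\ge n\Delta_i^2d_i/\lambda\ge1.$$

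So one of $a_i,b_i$ can be small only if the other is large. It follows that $1+|\log a_i|+|\log b_i|\le C(a_i+b_i)$.

We have the identities

$$\hat d_i=\frac N{m_W}\frac{|W|}{t_i}\,b_i,\qquad\hat\nu_i=\frac N{m_W}\,\lambda t_i\Big(\frac{t_i}{|W|}\Big)^{k-1}a_i,\qquad\hat\Delta_i^2\hat d_i=t_if(t_{i-1})\asymp\lambda t_i.$$

Here $N/m_W=p_W^{-1/(2k+1)}$. The numbers $\lambda t_i$ and $|W|/t_i$ are bounded and have product $p_W$, so both lie in $[cp_W,C]$. Using Lemma 4(2), we conclude that

$$1+\Lambda_i+\ell(t_i)^\rho\le C(a_i+b_i)\big(1+|\log p_W|+\ell(t_i)^\rho\big)\le C(a_i+b_i)\,p_W^{-\rho/s}.$$

The regular cells thus contribute at most $CN\sum_Wp_W^{1/(2k+1)-\rho/s}$. The exponent exceeds $1/s$, so this is at most $CN$. ∎

### 4.3 A large set of good splines

Consider the unnormalised mixtures

$$u=\sum_{l=0}^{k-1}z_l\psi_{l+1}(\cdot,1)+\sum_{i=1}^m\sum_{j=1}^kz_{ij}\psi_k(\cdot,\theta_{ij}),$$

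with positive weights and $\theta_{ij}$ in the interior of $I_i$. Let $\mathrm{vol}$ be the product of Lebesgue measure on each weight and $H$ on each atom.

**Proposition 9.** There is a parameter set $U$ with $\mathrm{vol}(U)\ge N^{-2km}e^{-CN}$ on which $z_l\ge1/(kn)$ for all $l$, $\int u\le2$, and

$$\mathcal E(u):=\int_{x_0}^1g_0\log\frac{g_0}u+\int_0^1u-1\le\frac{CN}n.$$

*Proof.* Let $\tau_i=\sum_jk\theta_{ij}^{-k}z_{ij}\delta_{\theta_{ij}}$, a measure on $I_i$. Define the polynomials

$$r_0(x)=\sum_{l<k}\big((l+1)z_l-\alpha_l\big)(1-x)^l,\qquad r_i=r_{i-1}+P_{\tau_i}.$$

Set $I_{m+1}=[0,t_m]$, $d_{m+1}=t_m$ and $\Delta_{m+1}=\Delta_m$. Define $U$ by the conditions $(l+1)z_l\ge\alpha_l$ for all $l$, and

$$\|r_i\|_{I_{i+1}}\le c_0\Delta_{i+1}\quad(0\le i\le m),\qquad\|r_i\|_{I_i}\le c_0\Delta_i\quad(1\le i\le m).$$

*Approximation.* For $x\in I_i$,

$$u(x)-f(x)=r_{i-1}(x)+\int_{I_i}(\theta-x)_+^{k-1}(\tau_i-\nu)(d\theta).$$

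Lemma 7(b) gives $|u-f|\le(C_0+1)\Delta_i$ on $I_i$. By (11) and Lemma 8,

$$|u-f|\le f/2\ \text{ on }[t_m,1),\qquad\int_{t_m}^1\frac{(u-f)^2}f\le\frac{Cm}n\le\frac{CN}n. \tag{12}$$

For $x<t_m$, we have

$$u(x)=r_m(x)+\sum_l\alpha_l(1-x)^l+\int_{t_m}^1(\theta-x)^{k-1}\nu(d\theta)\le f(t_m)+\tilde g(x)+\frac k{nt_m}.$$

Here we used that, in (1), the function $1/(nx)$ has coefficients $1/n$ and measure $kn^{-1}\theta^{-k-1}d\theta$. Since $t_mf(t_m)\le C/n$ by (6), it follows from (7) and (12) that $\int_0^{x_0}u\le CL/n$.

On $(x_0,1)$, the inequalities $u\ge f/2$ and $f\ge g_0$ give

$$g_0\log\frac{g_0}u+u-g_0\le\frac{(g_0-u)^2}u\le4(f-g_0)+\frac{4(u-f)^2}f.$$

Hence $\mathcal E(u)\le CN/n$. Also $\int u\le2$ for large $n$, by (7), (12) and Cauchy–Schwarz.

*Volume.* We choose the parameters from right to left. The admissible vectors $(z_l)$ contain a cube of side $c\Delta_1\ge n^{-C}$.

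Suppose that $r_{i-1}$ satisfies its constraints. By Lemma 7(a), there is a measure $\tau^*=\sum_{j\le k}v_j^*\delta_{\theta_j^*}$ on $I_i$ with $v_j^*\geq0$, mass at most $2\nu_i$, and $P_{\tau^*}=-r_{i-1}$. Put

$$\gamma_i=\frac{\min(\Delta_i,\Delta_{i+1})}{(d_i+d_{i+1})^{k-1}},$$

so that $\gamma_i\le\nu_i$ by (10). Let $c_1=c_0/(3k)$. Consider any $\tau_i=\sum_jv_j\delta_{\theta_j}$ on $I_i$ with

$$0<v_j-v_j^*\le c_1\gamma_i,\qquad|\theta_j-\theta_j^*|\le c_1d_i\gamma_i/\nu_i.$$

Then $r_i=P_{\tau_i}-P_{\tau^*}$. On $I_i\cup I_{i+1}$, the mean value theorem gives

$$|r_i|\le\big(k+2(k-1)\big)c_1\gamma_i(d_i+d_{i+1})^{k-1}\le c_0\min(\Delta_i,\Delta_{i+1}).$$

So $r_i$ satisfies its constraints.

Write $\hat\gamma_i=N\gamma_it_i^k$ and recall that $z_{ij}=v_j\theta_j^k/k$. By (3), each pair $(\theta_{ij},z_{ij})$ ranges over a set of measure at least

$$c\,\gamma_it_i^k\cdot\frac{d_i\gamma_i}{t_i\nu_i}\,e^{-C\ell(t_i)^\rho}=cN^{-2}\,\frac{\hat d_i\hat\gamma_i^2}{\hat\nu_i}\,e^{-C\ell(t_i)^\rho}.$$

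For $i<m$, we have $t_i\asymp t_{i+1}$, and therefore

$$\hat\gamma_i\asymp\frac{\min(\hat\Delta_i,\hat\Delta_{i+1})}{(\hat d_i+\hat d_{i+1})^{k-1}}\ge c\,e^{-C(\Lambda_i+\Lambda_{i+1})}.$$

For the last cell, $\hat\gamma_m\ge n^{-C}$. These bounds do not depend on the earlier choices. Fubini's theorem and Lemma 8 now give $\mathrm{vol}(U)\ge N^{-2km}e^{-CN}$. ∎

## 5. Proof of Theorem 1

By Proposition 5, it suffices to show that $\mathcal K_n\le CN$.

*Observations near zero.* Fix the data. Let $\mathcal I=\{i:X_i\le x_0\}$ and $r=|\mathcal I|$. Take $u\in U$. For each $i\in\mathcal I$, add one kernel with atom in $[2X_i,3X_i]$ and weight in $[1/n,2/n]$. Call the result $u^+$, and put $g=u^+/\int u^+$.

For $i\in\mathcal I$, we have $u^+(X_i)\ge c/(nX_i)\ge cg_0(X_i)/n$. Also $\int u^+\le\int u+2r/n\le4$. Using $\log y\le y-1$,

$$\sum_{i\le n}\log\frac g{g_0}(X_i)\ge S_u-Cr\log n,\qquad S_u:=\sum_{i\notin\mathcal I}\log\frac u{g_0}(X_i)-n\Big(\int u-1\Big).$$

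Note that $E_{g_0}S_u=-n\mathcal E(u)\ge-CN$.

*The prior density of the weights.* Condition on $K=k$ and $J=km+r$. This event has probability at least $ce^{-CJ}$. Let $A_0,\dots,A_k$ be the Dirichlet parameters of $\beta$. The vector $y=(\beta_0,\dots,\beta_{k-1},\beta_kw_1,\dots,\beta_kw_J)$ has density

$$c\,\beta_k^{A_k-J}\prod_{l<k}\beta_l^{A_l-1}\cdot\frac{\Gamma(J\omega)}{\Gamma(\omega)^J}\prod_jw_j^{\omega-1}$$

on the simplex. For the mixtures above, $\beta_l\ge c/n$ for $l<k$. Also $J\ge L\ge A_k$ for large $n$. The arithmetic–geometric mean inequality gives $\prod_jw_j^{\omega-1}\ge J^{J(1-\omega)}$. By Stirling's formula, the density is at least $n^{-C}e^{-CJ}(km)!$.

Let $\xi$ be independent and uniform on $(0,5)$. The unnormalised weights $\xi y$ determine the same $g$. Their Lebesgue density is the density of $y$ divided by $5\xi^{J+k-1}$. So it is also at least $n^{-C}e^{-CJ}(km)!$ at the weights of every $u^+$.

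*Conclusion.* There are $(km)!/(k!)^m$ ways to assign the first $km$ labels to the cells, with $k$ labels per cell. These assignments give disjoint events. Since $m\le CN$,

$$\int\prod_{i\le n}\frac g{g_0}(X_i)\,\Pi(dg)\ge e^{-CN}n^{-Cr}\,((km)!)^2\prod_{i\in\mathcal I}H([2X_i,3X_i])\int_Ue^{S_u}\,d\mathrm{vol}.$$

For every integer $j\ge0$, we have $j!/N^j\ge e^{-N}$. Proposition 9 therefore gives $((km)!)^2\,\mathrm{vol}(U)\ge e^{-CN}$. By (3), $H([2X_i,3X_i])\ge e^{-C\ell(X_i)^\rho}$.

The set $U$ is deterministic and has finite volume. Apply Jensen's inequality to normalised volume on $U$, and take expectations. By (7),

$$\mathcal K_n\le CN+Cn\int_0^{x_0}g_0\,(\log n+\ell^{\,\rho})\le C\big(N+L\log n+L^{1+\rho}\big)\le CN.\qquad∎$$

## 6. Proof of Theorem 2

Put $n'=\lceil n/\log n\rceil$ and $N'=(n')^{1/(2k+1)}$.

### Part (a)

By Proposition 5, it suffices to prove

$$\mathcal K_n\le CN'\log n. \tag{13}$$

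Apply Section 4 with $n'$ in place of $n$, with $\rho=1$, and with the uniform distribution in place of $H$. Pick $u\in U$ and put $g^*=u/\int u$. Since $g_0/u\le kn'/x$, inequality (7) gives

$$\int_0^{x_0}g_0\log\frac{g_0}u\le C(n')^{2/s-1}\le \frac{CN'}{n'}.$$

Hence $\int g_0\log(g_0/g^*)\le CN'/n'$. By Lemma 8, the atoms of $g^*$ satisfy $\sum\ell(\theta)\le CN'$.

Let $G_j=(e^{-j/n},e^{-(j-1)/n}]$. For $j\ge2$, assign the weight of each atom of $g^*$ in $G_j$ to the interval $G_{j-1}$. Add the weight of the atoms in $G_1$ to the coefficient of $\psi_k(\cdot,1)$. This produces a vector $\beta^*$ and a probability vector $q^*$ on $r\le CN'$ disjoint intervals $E_1,\dots,E_r$. If $E_0$ is the complement of their union, the assumption on $H$ gives

$$\sum_{j=0}^r\log\frac1{H(E_j)}\le CN'\log n.$$

For $\theta'\ge\theta$, we have $\psi_k(\cdot,\theta')\ge(\theta/\theta')\psi_k(\cdot,\theta)$. Therefore $g\ge e^{-C/n}g^*$ on the event

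$$\Omega=\big\{\beta_l\ge(1-1/n)\beta_l^*\text{ for all }l,\quad Q(E_j)\ge(1-1/n)q_j^*\text{ for }1\le j\le r\big\}.$$

We use the following bound. If $Y\sim\mathrm{Dir}(A_1,\dots,A_d)$ with bounded parameters and $d\le n$, then for any probability vector $q$,

$$P\big(Y_j\ge(1-1/n)q_j\text{ for all }j\big)\ge n^{-Cd}\prod_jA_j.$$

To see this, integrate the density over the cube $Y_j-(1-1/n)q_j\in[1/(2nd),1/(nd)]$ for $j<d$. On this cube all $d$ inequalities hold and all coordinates are at least $1/(2nd)$. Moreover, $1/\Gamma(A_j)\ge cA_j$ and $\Gamma(\sum A_j)\ge1/2$.

Apply this bound to $\beta$. For (DP), apply it also to $(Q(E_j))_{0\le j\le r}$. For (FM), require $J=r$ and $\theta_j\in E_j$, and apply it to $w$. In both cases $\Pi(\Omega)\ge e^{-CN'\log n}$. Thus

$$\mathcal K_n\le C+\log\frac1{\Pi(\Omega)}+n\int g_0\log\frac{g_0}{g^*}\le CN'\log n.\qquad∎$$

### Part (b)

We show that small balls have too little prior mass, an approach to lower bounds used by Castillo [10]. Constants may now depend on $g_0$. We claim that for all large integers $M$,

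$$\Pi\big(\|g-g_0\|_1\le c_2M^{-k}\big)\le e^{-cM\log M}. \tag{14}$$

Choose $\kappa\in(0,1)$ and a Borel set $E\subset(\kappa,1)$ with $|E|\ge\kappa$ and $\nu_{g_0}\ge\kappa1_E\,d\theta$. Divide $(\kappa,1)$ into $M$ equal intervals $A_j$. Let $\phi_j:A_j\to[0,1]$ be rescaled copies of one smooth, compactly supported function, equal to $1$ outside a fraction $\kappa/2$ of its interval. The numbers $y_j=\kappa\int_E\phi_j$ satisfy $y_j\le1/M$ and $\sum y_j\ge\kappa^2/2$.

By (1), $\int\phi_j\,d\nu_g=\int\phi_j^{(k)}g/(k-1)!$. Hence

$$\nu_g(A_j)\ge y_j-CM^k\int_{A_j}|g-g_0|.$$

For small $c_2$, the event in (14) therefore implies $\sum_j\min\{\nu_g(A_j),1/M\}\ge\kappa^2/4$. So at least $r=\lceil\kappa^2M/8\rceil$ indices satisfy $\nu_g(A_j)\ge\kappa^2/(8M)$. Since $\nu_g(d\theta)=k\beta_k\theta^{-k}Q(d\theta)$, these indices have $Q(A_j)\ge c/M$.

For (FM), this forces $J\ge r$, which has probability at most $e^{-cM\log M}$. For (DP), any set $S$ of $r$ indices satisfies

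$$E\prod_{j\in S}Q(A_j)=\frac{\prod_{j\in S}aH(A_j)}{a(a+1)\cdots(a+r-1)}.$$

The numerators sum over $S$ to at most $a^r/r!$. Markov's inequality bounds the probability in (14) by

$$\frac{(aM/c)^r}{r!\;a\,(r-1)!}\le e^{-cM\log M}.$$

This proves (14) for a fixed order.

Now let the order be random and $g_0\notin\mathcal D_{k+1}$. The set $\mathcal D_{k+1}$ is closed in $L^1$, so orders above $k$ give no mass to small balls around $g_0$. For each $k'<k$, the measure $(-1)^{k'}g_0^{(k')}$ is nonzero and absolutely continuous. The argument above therefore applies at order $k'$, with the larger radius $cM^{-k'}$. So (14) still holds. So does (13), because $\Pi(K=k)\ge n^{-C}$.

Finally, let $F=\{g:\|g-g_0\|_1\le\delta\tilde\epsilon_n\}$, and assume $\Pi(F)>0$, since otherwise there is nothing to prove. Taking $M=\lfloor(c_2/(\delta\tilde\epsilon_n))^{1/k}\rfloor$ in (14) gives $\log(1/\Pi(F))\ge c\,\delta^{-1/k}N'\log n$ for large $n$. Apply (4) with $Z=1_F\log(1/\Pi(F))$, and then (13):

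$$E_{g_0}\Pi(F\mid X)\le\frac{\mathcal K_n+\log2}{\log(1/\Pi(F))}\le C\delta^{1/k}.\qquad∎$$

## 7. Proof of Theorem 3

Let $g_*(x)=c_Ax^{-1}(A+\log(1/x))^{-s}$, normalised to be a density. Differentiation gives

$$(-1)^lg_*^{(l)}(x)=x^{-l}g_*(x)\big(l!+O(1/A)\big)\qquad(0\le l\le k),$$

uniformly in $x$. Fix $A$ large. Then $(-1)^lg_*^{(l)}\asymp2^{j(l+1)}j^{-s}$ on $(2^{-j},2^{1-j})$.

For $1\le j\le n^{1/s}$, divide this interval into $M_j=\lfloor(nj^{-s})^{1/(2k+1)}\rfloor\ge1$ equal parts. Fix a nonzero $\phi\in C_c^\infty(0,1)$ with $\int\phi=0$. On the part with left endpoint $a$, add to $g_*$ the bump

$$\pm\,\zeta\,2^jj^{-s}M_j^{-k}\,\phi\big(2^jM_j(x-a)\big).$$

For $l\le k$, its $l$th derivative is at most $C\zeta2^{j(l+1)}j^{-s}$ in absolute value. So for a small fixed $\zeta$, every choice of signs gives a $k$-monotone density between $g_*/2$ and $2g_*$. All these densities lie in $\mathcal D_k(s,B_0)$ for some $B_0=B_0(k,s)$.

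Flipping one sign changes the density on one part only. The squared Hellinger distance between the two densities is comparable to $j^{-s}M_j^{-2k-1}\asymp1/n$. The corresponding $n$-fold products therefore have Hellinger affinity bounded away from zero. Assouad's lemma [11, Section 2.7], applied to the square roots of the densities in $L^2$, bounds the minimax risk below by

$$\frac cn\sum_{j\le n^{1/s}}M_j\ge c\,n^{-2k/(2k+1)}\sum_{j\le n^{1/s}}j^{-s/(2k+1)}.\qquad∎$$
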